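# Bands of one-cycle webs are dual canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamberti showed that the $k$-th band of an $\mathrm{SL}_3$ web with one internal face is a Chebyshev polynomial in two invariants, and that it is dual canonical for $k=2$. We prove that it is dual canonical for every $k$. This follows from a theorem for all $\mathrm{SL}_n$: the Jacobi–Trudi determinants of a one-cycle web are distinct dual canonical basis elements exactly when the total flow into the cycle is at least $n$.

## 1. Introduction

Throughout, "dual canonical" means "equal, up to sign, to an element of Lusztig's dual canonical basis". Conventions are in §2.

### Known results

Let $W$ be a non-elliptic $\mathrm{SL}_3$ web with exactly one internal face, and let $[W]\ne0$ be its invariant [Ku, FP]. Superimpose $k$ copies of $W$ and cut them at an edge of that face. Averaging over all $k!$ ways of rejoining the ends gives $\mathrm{band}_kW$. Rejoining them by a $k$-cycle gives $\mathrm{brac}_kW$. Put $[b(W)]=\frac12([W]^2-[\mathrm{brac}_2W])$. Lamberti's main theorems [La, Theorems 3.19 and 3.28] state that
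$$[\mathrm{brac}_kW]=T_k([W],[b(W)]),\qquad [\mathrm{band}_kW]=U_k([W],[b(W)]).$$
Here $U_0=1$, $U_1=x$, and $U_k=xU_{k-1}-yU_{k-2}$, $T_k=U_k-yU_{k-2}$ for $k\ge2$.

The question motivating [La] is whether the bands are dual canonical. For $k=2$ this was proved by Khovanov and Kuperberg [KK] for the hexagon, and by Lamberti [La, Theorem 6.3] for single-face webs. For the hexagon and $k=3$, [La] has a conditional result. Under an integrality hypothesis, [La, Corollary 6.10] asserts that the third and fifth bands of the hexagon cannot both be dual canonical.

For an analogous element of $\mathbb C[\mathrm{Gr}(4,8)]$, the case $k=2$ was computed in [CDFL]. Arkani-Hamed, Lam and Spradlin [ALS] computed $k=3$ and conjectured the formula for all $k$.

Results for all $k$ are known in cluster algebras of Kronecker type, by Leclerc and Lampe [Lp], and of unpunctured surface type, by Qin and Shen [QS]. They concern Chebyshev polynomials, that is, Schur polynomials in two variables. They bear on an individual web once a suitable cluster subalgebra is identified, as [FP] points out for the hexagon. I know of no earlier result covering all single-face webs, or the higher-rank families below.

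### New results

**Theorem 1.** Let $W$ be as above, with boundary vertices of arbitrary valency.

(a) $[\mathrm{band}_kW]$ is dual canonical for every $k$. If $[b(W)]\neq0$, then so is every product $[b(W)]^j[\mathrm{band}_kW]$, and $[\mathrm{brac}_kW]$ is not dual canonical for any $k\ge2$.

(b) Let $W$ be the $2m$-gon with its $2m$ legs, $m\ge3$. Let $\mathrm{Thick}_kW$ be its unclasped honeycomb thickening, which has $2m$ groups of $k$ endpoints. Let $\ell(\mathrm{Thick}_kW)$ be the quantum dual canonical element indexed by this web. Let $W^{k,j}$ be $\mathrm{Thick}_{k-2j}W$ with $j$ nested arcs added between each two neighbouring groups. Choose the sign of its quantum invariant so that, after clasping, it specializes to $[b(W)]^j[W]^{k-2j}$. Then, for a generic quantum parameter,
$$\pm\,\ell(\mathrm{Thick}_kW)\equiv\sum_j(-1)^j\binom{k-j}{j}[W^{k,j}]$$
modulo webs having a Y attached to two endpoints of one group.

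In particular, the conclusion of [La, Corollary 6.10] is false.

Now let $V=\mathbb C^n$, and identify $\Lambda^cV^*$ with $\Lambda^{n-c}V$. A *type* is a sequence $\mathbf c=(c_1,\dots,c_r)$ of integers with $0<|c_i|<n$ and $\sum c_i=0$. Put
$$m=\sum_{c_i>0}c_i,\qquad h_i=c_{i+1}+\dots+c_r .$$
Call an integer $a$ *admissible* if $0\le a+h_i\le n$ for all $i$. We assume that admissible integers exist.

Let $z_i$ be a variable decomposable element of $\Lambda^{c_i}V$ if $c_i>0$, and of $\Lambda^{-c_i}V^*$ if $c_i<0$. Let $A_i$ be the operator on $\Lambda V$ given by wedging, respectively contracting, with $z_i$. Put $A=A_1\cdots A_r$ and
$$w_a=\operatorname{tr}(A\mid\Lambda^aV).$$
This is the invariant of the $\mathrm{SL}_n$ web consisting of a cycle with edge labels $a+h_i$ and legs $z_i$. It is zero if $a$ is not admissible. For a weakly decreasing sequence $\mathbf a=(a_1,\dots,a_k)$ of admissible integers, put
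$$D_{\mathbf a}=\det\big(w_{a_s-s+t}\big)_{s,t=1}^k .$$

**Theorem 2.** If $m\ge n$, the $D_{\mathbf a}$ are dual canonical and pairwise non-proportional. They are, up to sign, the specializations of the explicit quantum invariants $f_{\mathbf a}$ of §3, which are also dual canonical. If $m<n$, then $\sum_a(-1)^aw_a=0$, so the conclusion fails already for $k=1$.

For example, take $\mathbf c=(-1,1,\dots,-1,1)$ and factor $\sum w_at^a=w_0\prod_{i=1}^{n-1}(1+\theta_it)$. Then $D_{\mathbf a}=w_0^k\,s_\lambda(\theta)$, where $\lambda$ is the transpose of $\mathbf a$. So Chebyshev polynomials are replaced by all Schur polynomials in $n-1$ variables. By identity (2) below, these basis elements multiply by the Littlewood–Richardson rule.

Theorem 10 extends Theorem 2 to diagrams with attached trees, clasps and certain crossings. The formula conjectured in [ALS] is a special case (§6).

The Chebyshev identities in the body of [La] hold for every web that *arborizes* to a single-face diagram. For that wider class, I prove dual canonicity only in the cases covered by Theorem 10.

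The proof uses the principle of Kashiwara and Lusztig that an integral, bar-invariant vector of norm $1+o(1)$ is a basis vector up to sign. The new ingredient is the decay estimate of Proposition 8.

## 2. Conventions and standard facts

Let $\mathbf U=U_v(\mathfrak{sl}_n)$, with the conventions of [Lu]:
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
Write $V(\lambda)$ for the simple module with highest weight $\lambda_1\ge\dots\ge\lambda_n$, and give it degree $|\lambda|=\sum\lambda_i$. Thus $V$ has degree $1$ and $V^*$ has degree $-1$. Degrees add in tensor products. We always label a constituent by the unique $\lambda$ for which $|\lambda|$ is the degree of the ambient module.

We use the following facts.

**(L1)** [Lu, §27.3] Each $V(\lambda)$ is a based module with its canonical basis. Tensor products of based modules are based, associatively. The bar involution is $\overline{x\otimes y}=\Theta(\bar x\otimes\bar y)$, where $\Theta$ is the quasi-$R$-matrix. The basis element $b\diamond b'$ is the unique bar-fixed element that differs from $b\otimes b'$ by a $v^{-1}\mathbb Z[v^{-1}]$-combination of products of basis elements.

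**(L2)** [Lu, §§27.1–27.2] Let $\Sigma$ be a set of highest weights closed upwards in dominance order. In a based module $M$, the sum $M[\Sigma]$ of the corresponding isotypic components is spanned by basis elements. Both it and the quotient are based. A simple based module is isomorphic to some $V(\lambda)$ with its canonical basis.

It follows that the coordinate functionals $b^*$ that are $\mathbf U$-invariant form a basis of the invariant functionals on $M$. This is the *dual canonical basis*.

At $v=1$, embed $V(k\omega_d)$ in $(\Lambda^dV)^{\otimes k}$. An invariant functional $f$ on $\bigotimes V(k_i\omega_{d_i})$ then gives the polynomial $f(\bigotimes z_i^{\otimes k_i})$ in decomposable multivectors $z_i$. This defines dual canonical polynomials.

**(L3)** [Lu, 28.2.4] Cyclic rotation of the arguments preserves dual canonical polynomials.

Call a $\mathbf U$-linear map *strict* if it sends basis elements to basis elements or $0$, and no two basis elements have the same nonzero image. Strict maps commute with bar. By (L1), tensor products of strict maps are strict. Pullback along a strict map sends dual canonical functionals to dual canonical functionals or $0$, and the nonzero images are distinct.

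By (L2), the Cartan embedding $V(\lambda+\lambda')\to V(\lambda)\otimes V(\lambda')$ is strict. So for $n=3$, our dual canonical polynomials are the nonzero claspings of the multilinear ones, as in [La].

**(L4)** [Lu, §§19.1, 19.3] Specialize $v$ to a large real number. Each $V(\lambda)$ has an inner product with $E_i^*=vK_iF_i$ and $K_i^*=K_i$, in which the Gram matrix of the canonical basis is $I+O(v^{-1})$. The same holds for tensor products, with the product inner product.

All limits and $O$-estimates refer to $v\to\infty$. By (L2) and (L4), the orthogonal projection onto $M[\Sigma]$ tends to a coordinate projection. Taking differences gives:

**(P)** The orthogonal projection onto the $\lambda$-isotypic component tends to the coordinate projection onto the crystal components of highest weight $\lambda$.

We identify crystal elements with tableaux [BS]. With our coproduct, the component of $b\otimes b'$ has highest weight the shape of the plactic product $bb'$. If $b\otimes b'$ is a lowest weight element, so is $b$.

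Finally, let $g=K_{-2\rho}$, so that $X\mapsto\operatorname{tr}(gX)$ is the quantum trace. The quantum dimension satisfies
$$d(\lambda):=\operatorname{tr}(g\mid V(\lambda))=v^{\delta(\lambda)}(1+o(1)),\qquad \delta(\lambda)=\sum_i(n+1-2i)\lambda_i. \tag{1}$$

## 3. The quantum invariants

Fix $k\ge1$. For $0<c<n$, put $N_c=V(k^c,0^{n-c})$ and $N_{-c}=V(0^{n-c},(-k)^c)$.

**Lemma 3.** Let $c>0$ and let $\nu$ be a partition. If $\nu_1\le k$ and $\nu$ has at most $n-c$ rows, then $N_c\otimes V(\nu)$ has exactly one constituent with first row at most $k$. It is
$$\nu^+=(k^c,\nu_1,\dots,\nu_{n-c}),$$
with multiplicity one. Otherwise there is no such constituent.

*Proof.* Littlewood–Richardson coefficients are invariant under transposition. In $k$ variables, multiplying a Schur polynomial by $s_{(c^k)}$ adds $c$ to each of its $k$ parts. ∎

Let $\xi$ be a partition with $\xi_1\le k$ and at most $n-c$ rows, and let $\eta=\xi^+$. The condition $\lambda_1>k$ is closed upwards. So (L2) and Lemma 3 give a strict surjection
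$$\Phi:N_c\otimes V(\xi)\to V(\eta).$$

The Dynkin diagram automorphism preserves canonical bases and inner products. It exchanges $N_c$ with $N_{-c}$, and replaces a partition by its complement in the $n\times k$ rectangle. Twisting by it gives a strict surjection $\Phi:N_c\otimes V(\xi)\to V(\eta)$ for $c<0$, whenever $\eta$ is obtained from $\xi$ by deleting $|c|$ top rows of length $k$.

At $v=1$, realize $V(\xi)$ as the Cartan component of the tensor product of $k$ exterior powers, whose degrees are the column lengths of $\xi$.

**Lemma 4.** At $v=1$, for decomposable $z$, the map $\Phi(z^{\otimes k}\otimes\cdot)$ is the $k$-th tensor power of wedging or contracting with $z$, up to a sign independent of $z$.

*Proof.* By symmetry assume $c>0$. The $k$-th tensor power of the wedge product restricts to an equivariant map $\varphi$ from $N_c\otimes V(\xi)$ to a product of $k$ exterior powers. Every constituent of the target has first row at most $k$. By Lemma 3, $\varphi=t\Phi$ for a scalar $t$.

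Cartan embeddings are strict. Hence the integer span of the canonical basis of a Cartan component is its intersection with the standard lattice. The map $\varphi$ preserves these lattices and $\Phi$ is surjective on them, so $t\in\mathbb Z$.

Take $z=e_{n-c+1}\wedge\dots\wedge e_n$ and the highest weight vector of $V(\xi)$. Their image under $\varphi$ is a standard basis tensor up to sign. Therefore $t=\pm1$. ∎

Fix a type $\mathbf c$ and a sequence $\mathbf a$ as in §1. Let $\xi^i$ be the partition with column lengths $a_s+h_i$, so that $\xi^0=\xi^r$. We have maps $\Phi_i:N_{c_i}\otimes V(\xi^i)\to V(\xi^{i-1})$. Put
$$L=N_{c_1}\otimes\dots\otimes N_{c_r},\qquad M=V(\xi^0),$$
$$T=\Phi_1(1\otimes\Phi_2)\cdots(1\otimes\Phi_r):L\otimes M\to M.$$
Write $T_y=T(y\otimes\cdot)$ and define
$$f_{\mathbf a}(y)=\operatorname{tr}(gT_y),\qquad y\in L.$$
This is a partial quantum trace of a $\mathbf U$-linear map, so it is an invariant functional.

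**Lemma 5.** The functional $f_{\mathbf a}$ specializes to $\pm D_{\mathbf a}$.

*Proof.* By Lemma 4, the specialization is, up to sign, the trace $\tau_{\mathbf a}$ of $A^{\otimes k}$ on the Cartan component of $\bigotimes_s\Lambda^{a_s}V$.

Identify $(\Lambda V)^{\otimes k}$ with $\Lambda(V\otimes\mathbb C^k)$. Let $A_i^{(s)}$ be wedging or contracting with the $s$-th copy of $z_i$. Operators in different copies supercommute, so
$$A^{\otimes k}=\pm\prod_i\Big(\prod_sA_i^{(s)}\Big).$$
Since $z_i$ is decomposable, the $i$-th bracket transforms under $\mathrm{GL}_k$ by $\det^{c_i}$. Since $\sum c_i=0$, the operator $A^{\otimes k}$ commutes with $\mathrm{GL}_k$.

By skew Howe duality [Ho], the Cartan component above is the space of $\mathrm{GL}_k$-highest weight vectors of weight $\mathbf a$. Taking the trace of $A^{\otimes k}\operatorname{diag}(t_1,\dots,t_k)$ gives
$$\prod_{s=1}^k\Big(\sum_aw_at_s^a\Big)=\sum_{\mathbf a}\tau_{\mathbf a}\,s_{\mathbf a}(t_1,\dots,t_k). \tag{2}$$
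Multiply by $\prod_{s<s'}(t_s-t_{s'})$ and take the coefficient of $\prod t_s^{a_s+k-s}$. The result is $\tau_{\mathbf a}=D_{\mathbf a}$. ∎

**Lemma 6.** For every basis element $b$ of $L$, the value $f_{\mathbf a}(b)$ is a bar-invariant element of $\mathbb Z[v,v^{-1}]$.

*Proof.* The maps $T$ and $g$ preserve the $\mathbb Z[v,v^{-1}]$-spans of the bases. This gives integrality.

Write $L=L^{\mathbf U}\oplus L'$, where $L'$ is the sum of the nontrivial isotypic components. Both summands are bar-stable, and $f_{\mathbf a}$ vanishes on $L'$.

For $y\in L^{\mathbf U}$, the operator $T_y$ is $\mathbf U$-linear, hence a scalar $t(y)$. Also $\overline{y\otimes x}=\bar y\otimes\bar x$, because $\Theta$ acts trivially when one factor is invariant. Since $T$ is strict, $t(\bar y)=\overline{t(y)}$. Finally $f_{\mathbf a}(y)=d(\xi^0)t(y)$, and $d(\xi^0)$ is bar-invariant. So $f_{\mathbf a}$ commutes with bar on all of $L$. ∎

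## 4. The decay estimate

For a dominant weight $\mu\in\mathbb Z^n$, put
$$p=\sum_i\max(\mu_i,0),\qquad q=\sum_i\max(-\mu_i,0).$$
The module $V(\mu)$ occurs in $V^{\otimes p}\otimes V^{*\otimes q}$. For each real $v$, fix an isometric embedding.

On any module of a given degree, let $P$ be the orthogonal projection onto the constituents with first row at most $k$. It commutes with $\mathbf U$-linear maps between modules of the same degree. We write $\|\cdot\|$ for the operator norm.

**Lemma 7.** Let $\eta,\eta'$ be partitions with $\eta_1=\eta'_1=k$ and $|\eta|-|\eta'|=|\mu|$. For large $v$, every $\mathbf U$-linear map
$$Y:V(\eta)\to V(\eta')\otimes V(\mu)\subset\big(V(\eta')\otimes V^{\otimes p}\big)\otimes V^{*\otimes q}$$
satisfies $\|Y\|\le2\|(P\otimes1)Y\|$.

*Proof.* On the triple tensor product consider three projections:

- $\Pi_1=(1-P)\otimes1$;
- $\Pi_2$, the projection onto the $\mu$-isotypic part of $V^{\otimes p}\otimes V^{*\otimes q}$;
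- $\Pi_3$, the projection onto the $\eta$-isotypic part of the whole product.

Since $Y=\Pi_2\Pi_3Y$, it suffices to show that $\Pi_1\Pi_2\Pi_3\to0$.

A crystal element has the form $S\otimes u\otimes C$. Here $S$ is a tableau of shape $\eta'$, $u$ is a word of length $p$, and $C$ is a sequence of $q$ columns of height $n-1$. By (P), we must show that no such element satisfies all of the following:

1. the first row of $Su$ is longer than $k$;
2. $uC$ has shape $\mu+(q^n)$;
3. $SuC$ has shape $\eta+(q^n)$.

Crystal operators preserve these conditions, so we may assume the element is of lowest weight. Then $S$ and $S\otimes u$ are also of lowest weight.

A lowest weight element of shape $\lambda$ contains the letter $n$ exactly $\lambda_1$ times. So $n$ occurs $k$ times in $S$, more than $k$ times in $Su$, and $k+q$ times in $SuC$. Hence $u$ contains an $n$, and $C$ contains fewer than $q$ of them. In particular $q>0$, and some column of $C$ has no $n$.

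Read the columns of $C$ as strictly decreasing words, and prefix an $n$ from $u$ to that column. This gives $q$ disjoint strictly decreasing subwords of $uC$, of total length $q(n-1)+1$. By Greene's theorem [Gr], the first $q$ columns of the shape of $uC$ contain at least that many boxes. But by condition 2 they contain
$$\sum_i\min(\mu_i+q,q)=q(n-1)$$
boxes, a contradiction. ∎

Let $\Phi:N_c\otimes V(\xi)\to V(\eta)$ and $\Phi':N_c\otimes V(\xi')\to V(\eta')$ be two maps from §3, with the same $c$ and $k$. Let $|\mu|=|\xi|-|\xi'|$. For a $\mathbf U$-linear map $X:V(\xi)\to V(\xi')\otimes V(\mu)$, define
$$\Psi X=(\Phi'\otimes1)(1\otimes X)\Phi^*:V(\eta)\to V(\eta')\otimes V(\mu).$$

**Proposition 8.** Uniformly in $X$,
$$\|\Psi X\|\le\begin{cases}O(v^{-cq})\,\|X\|&\text{if }c>0,\\ O(v^{-|c|p})\,\|X\|&\text{if }c<0.\end{cases}$$

*Proof.* The diagram automorphism exchanges the two cases, and exchanges $p$ with $q$. So assume $c>0$.

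For a $\mathbf U$-linear map $Z$, put
$$\|Z\|_2^2=\operatorname{tr}(gZ^*Z)=\operatorname{tr}(gZZ^*)=\sum_\nu d(\nu)\|Z_\nu\|_{\rm HS}^2.$$
Here $Z_\nu$ is the induced map on the multiplicity spaces of $V(\nu)$, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. For $\mathbf U$-linear maps we have $\|Z'ZZ''\|_2\le\|Z'\|\,\|Z\|_2\,\|Z''\|$. If the source of $Z$ is $V(\lambda)$, then $\|Z\|_2^2=d(\lambda)\|Z\|^2$ by Schur's lemma.

We first bend the $q$ dual strands to the source. Let $e:V^*\otimes V\to\mathbb R$ be a nonzero invariant pairing. The functional $Z\mapsto e(Z\otimes1)e^*$ on $\operatorname{End}(V^*)$ is invariant and is positive on the identity. After rescaling $e$, it therefore equals $\operatorname{tr}(gZ)$. Let $e_q$ consist of $q$ nested copies of $e$, and put
$$\widehat X=(1\otimes1\otimes e_q)(X\otimes1):V(\xi)\otimes V^{\otimes q}\to V(\xi')\otimes V^{\otimes p}.$$
Then $\widehat X\widehat X^*$ is the partial quantum trace of $XX^*$. So bending preserves $\|\cdot\|_2$, and
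$$d(\xi)\|X\|^2=\sum_\nu d(\nu)\|\widehat X_\nu\|_{\rm HS}^2. \tag{3}$$
Every $\nu$ in this sum is a partition with $|\nu|=|\xi|+q$.

Bending $(P\otimes1)\Psi X$ in the same way gives
$$(\Phi'\otimes1)\,P\,(1_{N_c}\otimes\widehat X)\,(\Phi^*\otimes1).$$
Strict maps have bounded norm, by (L4). Lemma 7, followed by Lemma 3, therefore gives
$$d(\eta)\|\Psi X\|^2\le O(1)\,\|P(1_{N_c}\otimes\widehat X)\|_2^2=O(1)\sum_\nu d(\nu^+)\|\widehat X_\nu\|_{\rm HS}^2, \tag{4}$$
where the sum is over those $\nu$ for which $\nu^+$ is defined.

From the definition of $\delta$,
$$\delta(\nu^+)-\delta(\nu)=\delta(k^c)-2c|\nu|.$$
Since $\eta=\xi^+$ and $|\nu|=|\xi|+q$, equation (1) yields
$$\frac{d(\nu^+)}{d(\nu)}=v^{-2cq}\,\frac{d(\eta)}{d(\xi)}\,(1+o(1)).$$
Substitute this in (4) and use (3). We obtain $\|\Psi X\|^2\le O(v^{-2cq})\|X\|^2$. ∎

## 5. Proof of Theorem 2

**Proposition 9.** Suppose $m\ge n$, and let $\mathbf a,\mathbf a'$ both have length $k$. Then the inner product $(f_{\mathbf a},f_{\mathbf a'})$ tends to $1$ if $\mathbf a=\mathbf a'$, and to $0$ otherwise.

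*Proof.* Let $M,T$ and $M',T'$ be the data attached to $\mathbf a$ and $\mathbf a'$. Choose an orthonormal basis $\{y\}$ of $L$ adapted to $L=L^{\mathbf U}\oplus L'$.

If $y\in L^{\mathbf U}$, then $T_y$ is a scalar, so $f_{\mathbf a}(y)=\operatorname{tr}(T_y^*g^{-1})$. If $y\in L'$, then $f_{\mathbf a'}(y)=0$. Hence
$$(f_{\mathbf a},f_{\mathbf a'})=\sum_y\operatorname{tr}(gT'_y)\operatorname{tr}(T_y^*g^{-1}).$$
This is the ordinary trace, on the space $\operatorname{Hom}_{\mathbb R}(M,M')$, of the operator
$$Z\longmapsto g\Big(\sum_yT'_yZT_y^*\Big)g^{-1}=g\,T'(1\otimes Z)T^*g^{-1}.$$

Put $H_\mu=\operatorname{Hom}_{\mathbf U}(M,M'\otimes V(\mu))$, where $|\mu|=\sum a_s-\sum a'_s$. By semisimplicity there is an isomorphism
$$\bigoplus_\mu H_\mu\otimes V(\mu)^*\to\operatorname{Hom}_{\mathbb R}(M,M'),\qquad X\otimes\phi\mapsto(1\otimes\phi)X.$$
Under it, conjugation by $g$ acts on the factor $V(\mu)^*$, with trace $d(\mu)$. The map $Z\mapsto T'(1\otimes Z)T^*$ acts on the factor $H_\mu$ as $\Psi_1\cdots\Psi_r$. Here $\Psi_i$ is the map of Proposition 8 for the $i$-th vertex. Thus
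$$(f_{\mathbf a},f_{\mathbf a'})=\sum_\mu d(\mu)\operatorname{tr}(\Psi_1\cdots\Psi_r\mid H_\mu). \tag{5}$$

The positive $c_i$ sum to $m$ and the negative ones sum to $-m$. By Proposition 8, the trace in (5) is $O(v^{-m(p+q)})$. By (1), $d(\mu)=O(v^{(n-1)(p+q)})$. So the term indexed by $\mu$ is
$$O\big(v^{(n-1-m)(p+q)}\big),$$
which tends to $0$ if $\mu\ne0$.

The term $\mu=0$ occurs exactly when $\mathbf a=\mathbf a'$. In that case it is the product of the scalars $\Phi_i\Phi_i^*$. Each scalar tends to $1$ by (L4), because $\Phi_i$ is a strict surjection. ∎

Suppose $m\ge n$. By Proposition 9 and (L4), $\sum_bf_{\mathbf a}(b)^2\to1$. By Lemma 6, each $f_{\mathbf a}(b)$ is a bar-invariant Laurent polynomial with integer coefficients. It is bounded as $v\to\infty$, so it is an integer constant.

Hence $f_{\mathbf a}=\pm b^*$ for a single $b$. Since $f_{\mathbf a}$ is invariant, it is dual canonical. By Proposition 9, different $\mathbf a$ of the same length give different $b$. Sequences of different lengths give different multidegrees. Lemma 5 now gives the assertions about $D_{\mathbf a}$.

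Suppose $m<n$. By multilinearity, we may take all the $z_i$ to be wedges of standard basis vectors or covectors. Some $e_j$ occurs in none of the wedging operators. If $e_j^*$ occurs in a contraction, then $A$ has zero diagonal. Otherwise $A$ commutes with wedging by $e_j$, so its diagonal entries at $e_I$ and $e_{I\cup\{j\}}$ agree for $j\notin I$. In both cases $\sum_a(-1)^aw_a=0$. ∎

## 6. Trees, clasps and crossings

For decomposable $y\in\Lambda^dV$ and $y'\in\Lambda^{d'}V$, define $y*y'$ to be $y\wedge y'$ if $d+d'\le n$. If $d+d'>n$, define it as the contraction of $y'$ with $y\in\Lambda^{n-d}V^*$. The result is decomposable.

Start with independent decomposable variables $x_1,\dots,x_N$, of degrees between $1$ and $n-1$. Write them in a cyclic word, repeating each any number of times consecutively. Allow two moves.

- **(J)** Replace two neighbours $y,y'$ by $y*y'$. If this is a scalar, delete it from the word and record it.
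- **(X)** Exchange two neighbours whose subspaces are nested for all values of the variables at which both are nonzero.

**Theorem 10.** Suppose these moves lead to a word $(z_1,\dots,z_r)$ of type $\mathbf c$ with $m\ge n$. Let $\varepsilon$ be the product of the recorded scalars. Then each polynomial $\varepsilon^kD_{\mathbf a}(z_1,\dots,z_r)$ in the $x_i$ is zero or dual canonical. For fixed $k$, the nonzero ones are pairwise non-proportional.

*Proof.* To a word $(y_i)$ attach the vector $\bigotimes y_i^{\otimes k}$ in $\bigotimes V(k\omega_{\deg y_i})$, at $v=1$. We prove the following by induction on the number of moves: evaluating the dual canonical functionals on this vector gives zero or dual canonical polynomials, and the nonzero results are pairwise non-proportional. By (L3), we may rotate the word freely.

For the initial word, the claim holds because Cartan embeddings are strict.

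After a move (J), the new vector is, up to sign, the image of the old one under the strict map $1\otimes\Phi\otimes1$. This is Lemma 4 with $\xi$ rectangular. The claim follows by pullback.

In a move (X), the vector $y^{\otimes k}\otimes y'^{\otimes k}$ lies in the Cartan component. Indeed, it is $\mathrm{SL}_n$-conjugate to a multiple of the product of the highest weight vectors. So the old and new vectors are $\iota(u)$ and $\iota'(u)$, where $\iota,\iota'$ are strict embeddings of one based module. The pullback under $\iota'$ of a dual canonical functional is zero or dual canonical. If nonzero, it is also the pullback under $\iota$ of a unique dual canonical functional. The claim follows.

Now apply Theorem 2 to the final word. ∎

### Proof of Theorem 1(a)

List the boundary variables of $W$ in cyclic order, each repeated according to its valency. After unclasping, $W$ is a planar graph with one cycle. Successively remove an innermost arc or fork off the cycle. Each removal is a move (J). What remains is a $2m$-gon, with $m\ge3$, whose legs alternately carry covectors and vectors.

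Theorem 10 applies with $n=3$ and $\mathbf c=(-1,1,\dots,-1,1)$. The admissible integers are $0,1,2$.

Cutting the cycle at an edge gives an operator $G=\pm\varepsilon A|_V$ with
$$[W]=\operatorname{tr}G,\qquad[\mathrm{brac}_kW]=\operatorname{tr}G^k,\qquad[\mathrm{band}_kW]=\operatorname{tr}S^kG.$$
Put $\alpha=[W]$ and $\beta=[b(W)]$. The proof of Lemma 5 shows that $\operatorname{tr}S^kG=(\pm\varepsilon)^kD_{(1^k)}$. In particular $\beta=\alpha^2-\operatorname{tr}S^2G=\varepsilon^2w_0w_2$. Expanding the determinant gives
$$(\pm\varepsilon)^{k+2j}D_{(2^j,1^k,0^j)}=\beta^jU_k(\alpha,\beta). \tag{6}$$
So each polynomial in (6) is zero or dual canonical.

It remains to show that $U_k(\alpha,\beta)\neq0$. It is a product of factors $\alpha$ and $\alpha^2-\gamma\beta$, with $\gamma$ constant. Since $\alpha\ne0$, its vanishing would force $\alpha^2=\gamma\beta$ with $\beta\ne0$. Then
$$U_2=(\gamma-1)\beta,\qquad U_3=(\gamma-2)\alpha\beta.$$
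The non-proportionality in Theorem 10 would force both $\gamma=1$ and $\gamma=2$, which is impossible.

Finally, if $\beta\neq0$ and $k\ge2$, then $T_k=U_k-\beta U_{k-2}$ involves two distinct basis elements. ∎

### The example of Gr(4,8)

Let $n=4$. Join eight vectors in the pairs $12,34,56,78$, and take $\mathbf c=(-2,2,-2,2)$. Here $m=n$, and
$$w_0=\langle1234\rangle\langle5678\rangle,\qquad w_2=\langle3456\rangle\langle1278\rangle,\qquad w_0-w_1+w_2=\langle1256\rangle\langle3478\rangle.$$
For the last identity, note that the supertrace on $\Lambda V$ kills products of fewer than eight operators of wedging with a vector or contracting with a covector. The supertrace of $A$ is therefore alternating in its four vectors and in its four covectors. The constant is fixed by taking $12=78=e_3\wedge e_4$ and $34=56=e_1\wedge e_2$.

The invariants called $A$ and $B$ in [ALS] are thus $\mathsf A=-w_1$ and $\mathsf B=w_0w_2$. In the diagonal lexicographic order, the leading tableaux of $\mathsf A^2$ and $\mathsf B$ have first rows $1133$ and $1135$. So $U_k(\mathsf A,\mathsf B)$ is nonzero and has the leading tableau of $\mathsf A^k$.

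By Theorem 10 it is dual canonical. Using the standard identification with the basis of the Grassmannian [Br], the basis elements along this ray have generating function
$$\frac1{1-\mathsf At+\mathsf Bt^2},$$
as conjectured in [ALS, §IV].

## 7. Proof of Theorem 1(b)

We read the quantum webs of [KK] as functionals, by transposition. We use the following facts from [KK] and [Ku].

- Webs are integral and bar-invariant. The transition matrix from non-elliptic webs to the dual canonical basis is unitriangular.
- By the formulas of [KK, §§3–4], merging vertices and caps are our maps $\Phi$ for $k=1$, up to sign. The H-shaped map $V\otimes V^*\to V^*\otimes V$ restricts, up to sign, to the based isomorphism of Cartan components. Closing a strand takes the partial quantum trace.
- Let $K$ be the kernel of restriction to $L$, the product of the Cartan components of the $2m$ groups. Then $K$ is spanned by the basis webs having a Y within a group.

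We first show that $[W^{k,j}]|_L$ has constant coordinates in the dual canonical basis. Caps, Cartan embeddings and dual canonical functionals are all strict maps. So adding the arcs preserves this property, and we may assume $j=0$. The coordinates are bar-invariant Laurent polynomials, so it suffices to show that they are bounded.

The restriction of $\mathrm{Thick}_kW$ is the partial quantum trace of a composite of honeycomb maps
$$h:N_1\otimes V^{\otimes k}\to(\Lambda^2V)^{\otimes k}$$
and their twists by the diagram automorphism. A honeycomb consists of rows indexed by $l=k-1,\dots,0$. Row $l$ merges one leg strand with one cycle strand. It then moves the result past the remaining $l$ leg strands, using $l$ copies of H.

The merge sends $V((l+1)\omega_1)\otimes V$ into $V(l\omega_1)\otimes V^*$. Its image lies in the Cartan component, since the only other possible constituent, $V((l-1)\omega_1)$, does not occur in the source. Hence every H in the row acts on a Cartan component. The remaining leg strands again lie in $V(l\omega_1)$. It follows that $h$ has bounded norm.

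Every constituent of the target of $h$ has first row at most $k$. By Lemma 3, $h=\bigoplus_\xi\Phi\otimes h_\xi$, where the $h_\xi$ are bounded maps of multiplicity spaces. The same holds for the twisted honeycombs. Taking the trace expresses $[\mathrm{Thick}_kW]|_L$ as a combination of the $f_{\mathbf a}$ with bounded coefficients. By Theorem 2, these coefficients are its coordinates up to sign. So the coordinates are constant.

We may therefore compute them at $v=1$. There $W^{k,j}$ gives $\beta^j\alpha^{k-2j}$, by [La, §3.2]. Put $f_j=f_{(2^j,1^{k-2j},0^j)}$. Equation (6) shows that $[W^{k,j}]|_L$ equals $\pm f_j$ plus a combination of the $f_i$ with $i>j$. It also shows that
$$\pm f_0=\sum_j(-1)^j\binom{k-j}{j}[W^{k,j}]\big|_L .$$

It remains to identify $f_0$. By strictness, $K$ is spanned by dual canonical elements. Hence each of the spaces
$$K+\operatorname{span}\{[W^{k,j}]:j\ge1\}\ \subset\ K+\operatorname{span}\{[W^{k,j}]:j\ge0\}$$
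is spanned both by basis webs and by dual canonical elements. By unitriangularity, the two spanning sets of each space have the same indices. The one additional dual canonical element in the larger space is therefore $\ell(\mathrm{Thick}_kW)$, and it restricts to $\pm f_0$. ∎
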